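\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Convergence of vector fitting for Markov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove convergence theorems for the iteration of Sanathanan and Koerner \cite{SK} when it is applied to a Markov function. This iteration treats rational least squares approximation as a sequence of linear problems, each weighted by the preceding denominator. In the form known as vector fitting \cite{GS,HD} it is a standard tool for modelling frequency responses. The method of Steiglitz and McBride \cite{SM} is its counterpart in the time domain.

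Stoica and S\"oderstr\"om \cite{SS} studied convergence when the data come from a system of the same order as the model. For systems of higher order and white input, Regalia, Mboup and Ashari \cite{RMA} proved that a fixed point exists, and Regalia and Mboup \cite{RM} bounded its error by a Hankel singular value. These two results do not show that the iteration reaches a fixed point. In general it does not, as Lefteriu and Antoulas \cite{LA} and Shi \cite{Shi} found. The problem is therefore to find natural classes of data for which it converges. To our knowledge, this has not been done for models of arbitrary order that are smaller than the system.

We settle the problem for Markov functions, the transfer functions of relaxation systems, under the hypotheses stated below. The starting point is an idea of Bello-Hern\'andez, L\'opez Lagomasino and M\'{\i}nguez Ceniceros \cite{BLM}. They view a Fourier-Pad\'e approximant as a rational interpolant whose poles and nodes are the zeros of two orthogonal polynomials. The measure of each polynomial depends on the other, and a solution is obtained as a fixed point. One step of vector fitting has the same structure. We show that the resulting map preserves order and that, for large degrees, it contracts.

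Let $\Delta=[a,b]$, $0<a<b$, and let $\sigma$ be a finite positive measure on $\Delta$ whose support has more than $n$ points. Set
\[
f(z)=\int\frac{d\sigma(t)}{z+t}.
\]
We write $\Pol_n$ for the real polynomials of degree at most $n$. A real monic polynomial is \emph{stable} if its zeros lie in $\re z<0$. Let $\nu$ be a positive measure in $\re z\ge0$, which describes where the data are taken. Given a stable $q_{k-1}$ of degree $n$, the next approximant $r_k=p_k/q_k$ is defined as follows:
\begin{itemize}
\item[i)] $p_k\in\Pol_{n-1}$, and $q_k\in\Pol_n$ is monic of degree $n$;
\item[ii)] among all such pairs, $(p_k,q_k)$ minimizes
\[
\int\left|\frac{qf-p}{q_{k-1}}\right|^2d\nu .
\]
\end{itemize}
Expanding $p/q_{k-1}$ and $q/q_{k-1}$ in partial fractions turns ii) into the pole relocation step of \cite{GS}. We also allow the classical start $q_0\equiv1$, for which the first step is Levy's method \cite{Levy}.

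\begin{thm}\label{t1}
Let $n\ge1$, and assume that either
\begin{itemize}
\item[(a)] $d\nu=d\omega/2\pi$ on the imaginary axis $z=i\omega$, or
\item[(b)] $\nu$ is a finite measure with compact support in $[0,\infty)$ containing more than $2n$ points.
\end{itemize}
For every start, each $r_k$, $k\ge1$, is uniquely determined. It has $n$ simple poles $-\lambda^{(k)}_i$, where $a<\lambda^{(k)}_1<\dots<\lambda^{(k)}_n<b$, and its residues are positive. If $q_0\equiv1$, then each $\lambda_i^{(k)}$ is nonincreasing in $k$, and $r_k$ converges to a fixed point of the iteration, with poles $-\lambda_i^+$. There is also a fixed point with poles $-\lambda_i^-$ such that, for every start,
\[
\lambda_i^-\le\liminf_k\lambda_i^{(k)}\le\limsup_k\lambda_i^{(k)}\le\lambda_i^+,\qquad i=1,\dots,n.
\]
\end{thm}

The second theorem allows arbitrary starting poles, frequency weights, and finitely many frequency samples. Let $\rho$ be even, positive and continuous on $\R\cup\{\infty\}$, and put $d\nu_\rho=\rho(\omega)\,d\omega/2\pi$ on the imaginary axis. Divide $(-\pi,\pi)$ into finitely many intervals $I_l$ of length at most $\delta$, choose any $\vartheta_l\in I_l$, and put $\omega_l=\tan(\vartheta_l/2)$. We call
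\[
\nu=\frac1{4\pi}\sum_l\rho(\omega_l)(1+\omega_l^2)\,|I_l|\,\delta_{i\omega_l}
\]
a \emph{sampling of $\nu_\rho$ with mesh $\delta$}. Weights of this quadrature type were proposed for vector fitting in \cite{DGB}.

The domain $\overline\C\setminus(\Delta\cup(-\Delta))$ is conformally equivalent to an annulus $1<|\zeta|<e^h$. Set
\[
\theta_*=\frac1{2\cosh h-1}<1 .
\]
For example, $\theta_*\approx0.23$ when $b/a=100$.

\begin{thm}\label{t2}
Let $\sigma'>0$ a.e. on $\Delta$. Fix $\rho$, a compact set $\K$ in $\re z>0$, and $\theta\in(\theta_*,1)$. There exist $n_0$, $\eta>0$ and $C$ with the following property. Let $n\ge n_0$, and let $\nu$ be $\nu_\rho$ or a sampling of $\nu_\rho$ with mesh $\eta/n$. Then, for every real monic $q_0$ of degree $n$ with zeros in $-\K$, all iterates are uniquely determined and all $q_k$ are stable. The $r_k$ converge to a limit $p_\infty/q_\infty$ that does not depend on $q_0$, and
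\[
\sup_{\re z\ge0}\left|\log\frac{q_k(z)}{q_\infty(z)}\right|\le Cn\,\theta^k .
\]
\end{thm}

Thus $O(n)$ samples suffice. The limit need not be a best approximant, but it is within a constant factor of one. Let $H^2$ be the Hardy space of the right half-plane, with $\|F\|^2=\int|F(i\omega)|^2d\omega/2\pi$. Let $E_n(f)$ be the distance from $f$ to the rational functions in $H^2$ of degree at most $n$.

\begin{thm}\label{t3}
Under the assumptions of Theorem \ref{t2}, there is a constant $C$, independent of $n$, $\nu$ and $q_0$, such that
\[
\|f-r_k\|\le C\,E_n(f),\qquad k\ge C\log n .
\]
\end{thm}

In case (a) the $q_k$ turn out to be Cauchy biorthogonal polynomials. Their zeros and determinantal formulas were studied in \cite{BGS}, and their relation to varying measures in \cite{FLM}. A contraction built from harmonic extensions appears in Aptekarev's work on Nikishin systems \cite{Apt}. Related results for Markov functions are the asymptotic uniqueness of best $H^2$ approximants \cite{BSW} and the local convergence of a different method, the iterative rational Krylov algorithm \cite{FBG}.

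Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. Section \ref{s5} comments on the rate $\theta_*$ and on what remains open.

\section{Proof of Theorem \ref{t1}}\label{s2}

For $s=(s_1,\dots,s_N)$, put $w_s(z)=\prod_j(z+s_j)$. Vectors of real zeros are arranged increasingly and compared entry by entry.

Let $\mu$ be a positive measure on a compact interval $I\subset[0,\infty)$ with more than $N$ points in its support. Let $\pi$ be its monic orthogonal polynomial of degree $N$, and $\lambda=\Lambda_N[\mu]$ the vector of zeros of $\pi$. Define $P_N[\mu]=w_\lambda$ and
\begin{equation}\label{S}
S_N[\mu](z)=(-1)^N\int\frac{\pi(t)\,d\mu(t)}{z+t}=\frac1{w_\lambda(z)}\int\frac{\pi^2(t)\,d\mu(t)}{z+t}.
\end{equation}
By orthogonality, every polynomial $V$ of degree at most $N$ satisfies
\begin{equation}\label{V}
(-1)^N\int\frac{\pi(t)V(t)\,d\mu(t)}{z+t}=V(-z)\,S_N[\mu](z).
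\end{equation}
Let $K_N$ be the reproducing kernel of $\Pol_{N-1}$ in $L^2(\mu)$, and set
\[
\Cov_{N,\mu}(g,\psi)=\frac12\iint(g(t)-g(u))(\psi(t)-\psi(u))K_N^2(t,u)\,d\mu(t)\,d\mu(u).
\]
This is nonnegative when $g$ and $\psi$ are nondecreasing. We write $\mu\preceq\tilde\mu$ if $d\tilde\mu/d\mu$ is a positive nondecreasing $C^1$ function.

A dot denotes the derivative with respect to a real parameter $\tau$. If $\mu=e^{G}\mu^0$, where $\tau\mapsto G\in C^1(I)$ is continuously differentiable, we say that $\mu$ \emph{varies at the rate} $g=\dot G$.

\begin{lem}\label{l1}
Let $\mu$ vary at the rate $g$. Put $\gamma=\int\pi^2d\mu$ and $1/c_i=\int\pi^2(t-\lambda_i)^{-2}d\mu$. Then
\begin{equation}\label{markov}
\dot\lambda_i=c_i\int\frac{g(t)-g(\lambda_i)}{t-\lambda_i}\,\pi^2(t)\,d\mu(t),\qquad\gamma\sum_ic_i\le|I|^2 .
\end{equation}
If $x+t>0$ on $I$ and $\psi_x(t)=-1/(x+t)$, then
\begin{equation}\label{cov}
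\begin{aligned}
-\partial_\tau\partial_x\log P_N[\mu](x)&=\Cov_{N,(x+t)\mu}(g,\psi_x),\\
\partial_\tau\partial_x\log S_N[\mu](x)&=\Cov_{N+1,\mu/(x+t)}(g,\psi_x).
\end{aligned}
\end{equation}
In particular, if $\mu\preceq\tilde\mu$, then $\Lambda_N[\mu]\le\Lambda_N[\tilde\mu]$ and $S_N[\tilde\mu]/S_N[\mu]$ is nondecreasing in $x$.
\end{lem}

{\bf Proof.} The polynomials $\pi/(t-\lambda_i)$ are orthogonal to $\pi$ and to one another. Differentiating $\int\pi^2(t-\lambda_i)^{-1}d\mu=0$ gives the first formula, which is Markov's \cite[\S6.12]{Sz}.

Let $\pi_-$ be the monic orthogonal polynomial of degree $N-1$. Its coefficients in the basis $\pi/(t-\lambda_i)$ are $c_i\int\pi_-^2d\mu$, and they add up to $1$. Since $\gamma\le\int(t-\min I)^2\pi_-^2d\mu$, the inequality in \eqref{markov} follows.

Let $Z_N[\mu]$ be the $N\times N$ Hankel determinant of the moments of $\mu$. Heine's formulas state that
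\[
P_N[\mu](x)=\frac{Z_N[(x+t)\mu]}{Z_N[\mu]},\qquad S_N[\mu](x)=\frac{Z_{N+1}[\mu/(x+t)]}{Z_N[\mu]}.
\]
The mixed second derivative of $\log Z_N[e^{\tau g+\tau'\psi}\mu]$ at the origin is
\[
\int g\psi K_N(t,t)\,d\mu-\iint g(t)\psi(u)K_N^2(t,u)\,d\mu\,d\mu=\Cov_{N,\mu}(g,\psi).
\]
This proves \eqref{cov}. For the last assertion, use the family $(d\tilde\mu/d\mu)^\tau\mu$, $0\le\tau\le1$. \hfill$\Box$

\medskip
Notice that $\mu/w_s\preceq\mu/w_{\tilde s}\preceq\mu$ whenever $s\le\tilde s$ and $w_s>0$ on $I$ with all $s_j\ge0$. The next lemma follows the construction in \cite[Lemma 5]{BLM}, with monotone iteration in place of Brouwer's theorem.

\begin{lem}\label{l2}
Let $\alpha_1,\alpha_2$ be multiples of $\sigma$ by positive $C^1$ functions. There is a unique monic $q=q(\alpha_1,\alpha_2)$ of degree $n$ such that
\begin{equation}\label{bi}
\iint\frac{q(-t)\,u^j}{t+u}\,d\alpha_1(t)\,d\alpha_2(u)=0,\qquad j=0,\dots,n-1 .
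\end{equation}
We have $q=w_\lambda$, where, for some $y\in\Delta^n$,
\begin{equation}\label{sys}
\lambda=\Lambda_n[\mu_1],\qquad y=\Lambda_n\big[S_n[\mu_1]\,\alpha_2\big],\qquad\mu_1=\alpha_1/w_y .
\end{equation}
Moreover,
\begin{equation}\label{F}
\int\frac{q(-t)\,d\alpha_1(t)}{z+t}=w_y(-z)\,S_n[\mu_1](z).
\end{equation}
The vectors $\lambda$ and $y$ are nondecreasing functions of $\alpha_1,\alpha_2$ in the order $\preceq$.
\end{lem}

{\bf Proof.} By the formulas of Andr\'eief and Cauchy, the determinant of the system \eqref{bi} is a nonzero multiple of the total mass of
\begin{equation}\label{ens}
\frac{\prod_{i<j}(t_i-t_j)^2(u_i-u_j)^2}{\prod_{i,j}(t_i+u_j)}\prod_{i=1}^nd\alpha_1(t_i)\,d\alpha_2(u_i).
\end{equation}
This mass is positive, so $q$ exists and is unique.

The map $y\mapsto\Lambda_n[S_n[\alpha_1/w_y]\alpha_2]$ is continuous. By Lemma \ref{l1}, it is nondecreasing in $y$, $\alpha_1$ and $\alpha_2$. Its iterates starting from $(a,\dots,a)$ therefore increase to a fixed point $y$, which depends monotonically on $\alpha_1,\alpha_2$. The same is then true of $\lambda=\Lambda_n[\mu_1]$.

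For $q=w_\lambda$, formula \eqref{V} with $V=w_y$ gives \eqref{F}. The right side of \eqref{F} is orthogonal to $\Pol_{n-1}$ with respect to $\alpha_2$, by the second equation in \eqref{sys}. This is \eqref{bi}. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t1}.} Put $w=q_{k-1}$. We first show that the step is uniquely defined, that it has the form
\begin{equation}\label{rem}
q=P_n[\sigma/W],\qquad q(z)f(z)-p(z)=W(-z)\,S_n[\sigma/W](z)
\end{equation}
for a polynomial $W$ that is positive on $\Delta$, and that it preserves order.

\emph{Case} (a). Let $B(z)=w(-z)/w(z)$. The space $\mathcal M_w=\{p/w:\deg p<n\}$, with complex coefficients, is the orthogonal complement of $BH^2$ in $H^2$. It contains
\[
\frac1{w(z)(z+t)}-\frac{B(z)}{w(t)(z+t)},\qquad t\in\Delta .
\]
Hence, for $Q\in\Pol_n$,
\begin{equation}\label{dec}
\frac{Qf}w-BF_Q^0\in\mathcal M_w,\qquad F_Q^0(z)=\int\frac{Q(-t)\,d\sigma(t)}{w(t)(z+t)}.
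\end{equation}
The best numerator for a given $q$ thus satisfies $qf-p=w(-z)F_q^0$, and the value in ii) is
\[
\|F_q^0\|^2=\iint\frac{q(-t)q(-u)}{t+u}\,\frac{d\sigma(t)\,d\sigma(u)}{w(t)\,w(u)}.
\]
The same holds if $w\equiv1$, since then only one $p$ makes the integral finite. The minimizer is $q(\sigma/w,\sigma/w)$, and Lemma \ref{l2} gives \eqref{rem} with $W=ww_y$.

\emph{Case} (b). Let $I\subset[0,\infty)$ be a compact interval that supports $\nu$. Suppose that $Qf-P$, with $Q,P\in\Pol_{n-1}$, vanishes at $2n$ distinct points $y_i\in I$. Taking divided differences of $x^j(Qf-P)$, $j<n$, at these points shows that $Q(-t)$ is orthogonal to $\Pol_{n-1}$ with respect to $\sigma/w_y$. Hence $Q=P=0$, and the minimizer in ii) is unique.

For $y\in I^{2n}$ and $\xi\in\Delta^n$, put
\[
\mu_1=\frac\sigma{w_y},\qquad\mu_0=\frac{S_n[\mu_1]\,\nu}{w^2w_\xi}.
\]
By Lemma \ref{l1}, the continuous map
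\[
(y,\xi)\longmapsto\big(\Lambda_{2n}[\mu_0],\ \Lambda_n[S_{2n}[\mu_0]\,\sigma]\big)
\]
is nondecreasing in $y$, $\xi$ and $\nu/w^2$. As before, iteration from the least element gives a fixed point that depends monotonically on $\nu/w^2$.

At this fixed point, let $q=P_n[\mu_1]$ and $e(x)=w_y(-x)S_n[\mu_1](x)$. The polynomial $(w_y(-x)-w_y(t))/(x+t)$ has total degree $2n-1$, and $q(-t)$ is orthogonal to $\Pol_{n-1}$ with respect to $\mu_1$. It follows that $e=qf-p$ with $p\in\Pol_{n-1}$. Next, $e\,d\nu/w^2=w_y(-x)w_\xi(x)\,d\mu_0$, so $e$ is orthogonal to $\Pol_{n-1}$ in $L^2(\nu/w^2)$. By \eqref{V},
\[
\int\frac{e(x)}{x+t}\,\frac{d\nu(x)}{w^2(x)}=w_\xi(-t)\,S_{2n}[\mu_0](t),
\]
which is orthogonal to $\Pol_{n-1}$ with respect to $\sigma$. So $e$ is also orthogonal to $f\Pol_{n-1}$ in $L^2(\nu/w^2)$. These are the normal equations of ii), and \eqref{rem} holds with $W=w_y$.

In both cases, \eqref{rem} shows that $q=w_\lambda$ with distinct $\lambda_i\in(a,b)$, and that
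\[
p(z)=\int\frac{q(z)W(t)-q(-t)W(-z)}{z+t}\,\frac{d\sigma(t)}{W(t)}.
\]
The residue of $p/q$ at $-\lambda_i$ is therefore $W(\lambda_i)$ times a Christoffel number of $\sigma/W$, which is positive.

Write $\lambda=\Phi(s)$ when $w=w_s$, and $\lambda=\Phi(\infty)$ when $w\equiv1$. The map $\Phi$ is continuous on $\Delta^n$, and we have shown that
\[
\Phi(s)\le\Phi(\tilde s)\le\Phi(\infty),\qquad s\le\tilde s .
\]
Hence $\Phi^k(\infty)$ decreases to a fixed point $\lambda^+$, and $\Phi^k(a,\dots,a)$ increases to a fixed point $\lambda^-$. The numerators converge as well, because they depend continuously on $s$. For any start $\lambda^{(1)}\in\Delta^n$, so
\[
\Phi^k(a,\dots,a)\le\lambda^{(k+1)}\le\Phi^k(\infty),\qquad k\ge1 .
\]
This completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}\label{s3}

From now on $\sigma'>0$ a.e. on $\Delta$. We enlarge $\K$ to a closed disk in $\re z>0$, centred on the real axis, that contains $\Delta$ in its interior. Let $\K'$ be a slightly larger concentric disk, also in $\re z>0$. Denote by $\W_n$ the set of real monic polynomials of degree $n$ with zeros in $-\K$. The letters $C$ and $c$ stand for positive constants that do not depend on $n$, $\nu$ or the polynomials involved.

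We use the following theorem of de la Calle Ysern and L\'opez Lagomasino \cite{CL}, which extends Rakhmanov's theorem to varying measures.

\begin{lem}\label{l3}
Let $v_n$ be continuous functions on $\Delta$ that converge uniformly to a positive function. Let $W_n$ be real polynomials of degree $2n$, positive on $\Delta$, whose zeros stay outside a fixed neighbourhood of $\Delta$. For each fixed $j\in\mathbb Z$, the off-diagonal and diagonal entries of index $n+j$ in the Jacobi matrix of $v_n\sigma/W_n$ tend to $(b-a)/4$ and $(a+b)/2$, respectively.
\end{lem}

Call $\mu$ \emph{admissible} if it is a constant multiple of $v\sigma/(w\tilde w)$, where $w,\tilde w\in\W_n$ and $v$ belongs to a fixed compact set of positive functions in $C(\Delta)$. By passing to subsequences, we see that Lemma \ref{l3} holds uniformly over admissible measures.

Let $\zeta$ map $\overline\C\setminus(\Delta\cup(-\Delta))$ onto $1<|\zeta|<e^h$, so that $\Delta$ corresponds to the unit circle and $\zeta(b)=1$. Then $\zeta(-z)=e^h/\zeta(z)$. The function $\varphi=(\zeta+1/\zeta)/2$ extends analytically across $\Delta$, and $\varphi'>0$ on $\Delta$. We use the seminorms
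\[
[g]=\max_\Delta\frac{|g'|}{\varphi'},\qquad\|g\|_*=\sup_{z\notin-\K'}|g(z)| .
\]
If $g$ is holomorphic outside $-\K'$, then $[g]\le C\|g\|_*$.

\begin{lem}\label{l4}
There are numbers $\kappa_n\to1/(2\cosh h)$ such that, if an admissible $\mu$ varies at the rate $g$ and $\lambda=\Lambda_n[\mu]$, then
\[
[\partial_\tau\log P_n[\mu]]\le\kappa_n[g],\qquad[\partial_\tau\log S_n[\mu]]\le\kappa_n[g],\qquad\sum_i|\dot\lambda_i|\le C[g].
\]
\end{lem}

{\bf Proof.} The last inequality follows from \eqref{markov}. For the others, we first show that, uniformly for admissible $\mu$ and $N\in\{n,n+1\}$,
\begin{equation}\label{lim}
\Cov_{N,\mu}(g,\psi)\longrightarrow\frac14\sum_{j\ge1}j\,g_j\psi_j ,
\end{equation}
where $g_j,\psi_j$ are the Chebyshev coefficients on $\Delta$. The argument is that of \cite{BD}.

Let $\mathcal J$ be the Jacobi matrix of $\mu$. For polynomials $g$ and $\psi$,
\[
\Cov_{N,\mu}(g,\psi)=\sum_{i<N\le l}g(\mathcal J)_{il}\,\psi(\mathcal J)_{il}.
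\]
This sum involves a bounded number of entries of $\mathcal J$, with indices near $N$. By Lemma \ref{l3}, $g(\mathcal J)_{il}\to g_{l-i}/2$, and \eqref{lim} follows. By the Christoffel-Darboux formula,
\[
|\Cov_{N,\mu}(g,\psi)|\le(b-a)^2\max|g'|\max|\psi'| .
\]
So \eqref{lim} holds uniformly for $g,\psi$ in compact subsets of $C^1(\Delta)$.

For real $z\notin\Delta$, the Chebyshev coefficients of $-\log|z-t|$ are $2r(z)^j/j$, where $r$ is the inverse Joukowski function of $\Delta$ with $|r|<1$. The bounded harmonic extension of $\varphi|_\Delta$ to $\overline\C\setminus\Delta$ takes the value $U(z)=\varphi_0+\sum_{j\ge1}\varphi_jr(z)^j$ at such $z$. Hence, for $g=\varphi$ and $\psi=\psi_x$, the limit in \eqref{lim} is $\frac12\partial_xU(-x)$.

On the other hand, $\re\varphi(-z)/\cosh h$ is bounded and harmonic off $\Delta$, and it has boundary values $\varphi$ on $\Delta$. So it equals $U$, and the limit is $\varphi'(x)/(2\cosh h)$, uniformly for $x\in\Delta$.

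Finally, if $[g]\le1$, then $\varphi\pm g$ are nondecreasing, and therefore $|\Cov_{N,\mu}(g,\psi_x)|\le\Cov_{N,\mu}(\varphi,\psi_x)$. Apply this in \eqref{cov} to the admissible measures $(x+t)^{\pm1}\mu$. \hfill$\Box$

\begin{lem}\label{l5}
Let $\alpha_i=v_i\sigma/w$, $i=1,2$, where $w\in\W_n$ and the $v_i$ belong to a fixed compact set of positive functions in $C(\Delta)$. Suppose that $\alpha_i$ varies at a rate $g_i$ with $[g_i]\le1$. Then, for large $n$, the polynomial $q=q(\alpha_1,\alpha_2)=w_\lambda$ satisfies
\[
[\dot q/q]\le\theta_n,\qquad\sum_i|\dot\lambda_i|\le C,
\]
where $\theta_n=\kappa_n/(1-\kappa_n)\to\theta_*$.
\end{lem}

{\bf Proof.} By \eqref{bi}, $q$ is a $C^1$ function of $\tau$. So is $y$, because by \eqref{F} its entries are simple zeros of a function that depends smoothly on $\tau$.

The measure $\mu_1$ in \eqref{sys} is admissible. By \eqref{S},
\begin{equation}\label{M}
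S_n[\mu_1]=\frac M{w_\lambda},\qquad M(z)=\int\frac{q^2(-t)\,d\mu_1(t)}{z+t}.
\end{equation}
On $\Delta$, the derivative of $\log M$ is bounded by $1/(2a)$, so $S_n[\mu_1]\alpha_2$ is admissible too.

Let $X$ be the larger of $[\dot q/q]$ and $[\partial_\tau\log S_n[\mu_1]]$, and let $Y=[\dot w_y/w_y]$. Lemma \ref{l4}, applied to the two equations in \eqref{sys}, gives
\[
X\le\kappa_n(1+Y),\qquad Y\le\kappa_n(1+X).
\]
Hence $X,Y\le\theta_n$. In particular, $\mu_1$ varies at a rate whose seminorm is bounded, which gives the bound on $\sum|\dot\lambda_i|$. \hfill$\Box$

\medskip
Let $\rho_+$ be the outer function in the right half-plane that has $|\rho_+|^2=\rho$ on the axis and is positive on $(0,\infty)$. For $w\in\W_n$ and $Q\in\Pol_n$, define
\[
\alpha=\frac{\rho_+\sigma}w,\qquad F_Q(z)=\int\frac{Q(-t)\,d\alpha(t)}{z+t},\qquad\hat q=q(\alpha,\alpha),
\]
and the two quadratic forms
\[
J(Q)=\|F_Q\|^2,\qquad J_\nu(Q)=\min_{p\in\Pol_{n-1}}\int\left|\frac{Qf-p}w\right|^2d\nu .
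\]
Among monic polynomials of degree $n$, $\hat q$ minimizes $J$, while the next iterate minimizes $J_\nu$. The next two lemmas show that these minimizers are close.

\begin{lem}\label{l6}
For large $n$, all $Q\in\Pol_n$, and all $z$ outside the interior of $-\K$,
\[
\left|\frac{Q(z)}{\hat q(z)}\right|^2\le C\,\frac{J(Q)}{J(\hat q)}.
\]
\end{lem}

{\bf Proof.} Let $\E$ denote the expectation for the normalized measure \eqref{ens} with $\alpha_1=\alpha_2=\alpha$. Extend $J$ to complex polynomials as a Hermitian form. Let $D_m$ be the Gram determinant of $1,x,\dots,x^{m-1}$, so that $J(\hat q)=D_{n+1}/D_n$.

By Andr\'eief's formula, the Gram determinant of $(x-z)x^j$, $0\le j<n$, is $D_n\E[w_t(z)\overline{w_u(z)}]$. Multiplied by $\min\{J(Q):Q(z)=1\}$, it gives $D_{n+1}$. By the symmetry between $t$ and $u$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{chr}
\sup_Q\frac{|Q(z)|^2}{J(Q)}=\frac{\E[w_t(z)\overline{w_u(z)}]}{J(\hat q)}\le\frac{\E|w_t(z)|^2}{J(\hat q)}.
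\end{equation}

The polynomials of degree at most $n+1$ that satisfy \eqref{bi}, with $\alpha_1=\alpha_2=\alpha$, form a space of dimension two. It is spanned by $\hat q$ and $\tilde q(z)=z\,q(t\alpha,\alpha)(z)$. Heine's formula gives $\hat q(z)=\E w_t(z)$. The same formula, applied with $\alpha_1=(t+z')\alpha$, shows that
\[
z\longmapsto(z-z')\,\E[w_t(z)w_t(z')]
\]
belongs to this space. This polynomial vanishes at $z'$, and its coefficient of $z^{n+1}$ is $\hat q(z')$. Hence it equals $\tilde q(z)\hat q(z')-\tilde q(z')\hat q(z)$. Taking $z'=\bar z$, we obtain
\begin{equation}\label{cd}
\frac{\E|w_t(z)|^2}{|\hat q(z)|^2}=\frac{R(z)-R(\bar z)}{z-\bar z},\qquad R=\frac{\tilde q}{\hat q}.
\end{equation}

Write $\hat q=w_\lambda$ and $q(t\alpha,\alpha)=w_{\tilde\lambda}$. Lemma \ref{l5}, applied to $(t^\tau\alpha,\alpha)$ for $0\le\tau\le1$, gives $\sum|\tilde\lambda_i-\lambda_i|\le C$. So $R(z)-z$ is uniformly bounded outside each neighbourhood of $-\Delta$. The right side of \eqref{cd} is then bounded, directly when $z$ is away from the real axis and by Cauchy's estimate otherwise. Together with \eqref{chr}, this proves the lemma. \hfill$\Box$

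\medskip
Put $\mathcal E_w=\{(Qf-p)/w:Q\in\Pol_n,\ p\in\Pol_{n-1}\}$.

\begin{lem}\label{l7}
For each $\varepsilon>0$ there are $n_0$ and $\eta>0$ such that the following holds for $n\ge n_0$ and $\nu$ as in Theorem \ref{t2}. Along every $C^1$ path in $\W_n$, with $g=\dot w/w$,
\begin{equation}\label{forms}
|J_\nu-J|\le\varepsilon J,\qquad|\dot J_\nu-\dot J|\le\varepsilon\|g\|_*J,\qquad|\dot J|\le2\|g\|_*J
\end{equation}
on $\Pol_n$. Moreover, $\int|e|^2d\nu\ge c\|e\|^2$ for $e\in\mathcal E_w$.
\end{lem}

{\bf Proof.} Let $\Pi_+$ be the orthogonal projection of $L^2(i\R)$ onto $H^2$, and let $\Pi_-=I-\Pi_+$. For bounded analytic $\chi$, the operator $F\mapsto\Pi_+(\bar\chi F)$ multiplies $1/(z+t)$ by $\overline{\chi(t)}$. Hence
\[
F_Q=\Pi_+(\bar\rho_+F_Q^0),\qquad\dot F_Q=-\Pi_+(\bar gF_Q),
\]
and the third inequality in \eqref{forms} follows.

\emph{The measure $\nu_\rho$.} We use an identity of Borodin-Okounkov type (compare \cite{Bot}). By \eqref{dec}, $J_{\nu_\rho}(Q)$ is the squared distance in $H^2$ from $\rho_+BF_Q^0$ to $\rho_+\mathcal M_w$. The orthogonal complement of $\rho_+\mathcal M_w$ consists of the functions
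\[
V^\sharp=\Pi_+(BV\rho_+/\bar\rho_+),\qquad V\in H^2 .
\]
Let $H$ be the Hankel operator $V\mapsto\Pi_-(V\rho_+/\bar\rho_+)$ on $H^2$, and let $XV=H(BV)$. Then
\[
\langle\rho_+BF_Q^0,V^\sharp\rangle=\langle F_Q,V\rangle,\qquad\|V^\sharp\|^2=\|V\|^2-\|XV\|^2 .
\]
Maximizing over $V$, we find that
\[
J_{\nu_\rho}(Q)=\langle(I-X^*X)^{-1}F_Q,F_Q\rangle .
\]

The symbol of $H$ is $\rho_+^2/\rho$, and $1/\rho$ is a uniform limit of rational functions, so $H$ is compact. The operators $\Pi_+\bar B$ tend strongly to zero, uniformly for $w\in\W_n$, because $B\to0$ locally uniformly in $\re z>0$. Thus $\|X\|\to0$ uniformly. On the axis $\dot B=B(\bar g-g)$, so $\|\dot X\|\le2\|g\|_*$. These bounds give \eqref{forms}.

\emph{Samplings.} We first prove a Bernstein inequality on $\mathcal E_w$. By \eqref{dec}, each $e\in\mathcal E_w$ is an orthogonal sum $BF_Q^0+p/w$, so $\|F_Q^0\|$ and $\|p/w\|$ are at most $\|e\|$. Put $A^2=\int Q^2(-t)\,d\sigma$ and $T(z)=Q(-z)/(1+z)^{n+1}$. Since $\sigma'\ge c$ on a set of positive measure, the Remez inequality gives $\|T\|\le C^nA$. Also,
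\[
\langle T,F_Q^0\rangle=\int\frac{Q^2(-t)\,d\sigma(t)}{w(t)(1+t)^{n+1}}\ge C^{-n}A^2 .
\]
Hence $A\le C^n\|e\|$. Likewise $|p|\le C^n\|e\|$ on the boundary of $-\K'$, because $|w|\le C^n$ on $[-i,i]$. By the maximum principle, $\tilde e=(1+z)e$ satisfies $\|\tilde e\|_*\le C^n\|e\|$.

As a function of $e^{i\vartheta}=(1+z)/(1-z)$, $\tilde e$ is therefore holomorphic and bounded by $C^n\|e\|$ in a fixed annulus around the unit circle. Splitting its Fourier series at a suitable multiple of $n$, we get
\[
\int|\partial_\vartheta\tilde e|^2d\vartheta\le Cn^2\int|\tilde e|^2d\vartheta .
\]

Now let $\chi=1$ or $\chi=\re g/\|g\|_*$. In both cases $\chi$ and $\partial_\vartheta\chi$ are bounded. The integral $\int\chi|e|^2d\nu$ is a Riemann sum in $\vartheta$ for $\frac1{4\pi}\int\chi\rho|\tilde e|^2d\vartheta$. Therefore
\begin{equation}\label{mz}
\left|\int\chi|e|^2d\nu-\int\chi|e|^2d\nu_\rho\right|\le\varepsilon'\|e\|^2,\qquad\varepsilon'=C\eta+o(1),
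\end{equation}
where the term $o(1)$ comes from the modulus of continuity of $\rho$.

With $\chi=1$, \eqref{mz} gives the last assertion of the lemma and $|J_\nu-J_{\nu_\rho}|\le C\varepsilon'J$. It also shows that the residuals $e_\nu$ and $e_\rho$ that attain $J_\nu(Q)$ and $J_{\nu_\rho}(Q)$ satisfy $\|e_\nu-e_\rho\|\le C\varepsilon'\|e_\rho\|$. Since $p$ is optimal,
\[
\dot J_\nu(Q)=-2\int\re g\,|e_\nu|^2d\nu,
\]
and the same formula holds for $\nu_\rho$. Using \eqref{mz} once more, we obtain $|\dot J_\nu-\dot J_{\nu_\rho}|\le C\varepsilon'\|g\|_*J$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t2}.} Let $\varepsilon$ be small and take $n_0,\eta$ from Lemma \ref{l7}. For $w\in\W_n$, the step has a unique solution; denote its denominator by $q=\Psi(w)$. Let $w$ move along a $C^1$ path in $\W_n$, and put $g=\dot w/w$.

Write $J(\cdot,\cdot)$ and $J_\nu(\cdot,\cdot)$ for the associated symmetric bilinear forms, and put $|Q|_J=(J(Q)/J(\hat q))^{1/2}$. For $Q\in\Pol_{n-1}$ we have $J_\nu(q,Q)=J(\hat q,Q)=0$. These equations and their derivatives give
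\begin{align*}
J_\nu(q-\hat q,Q)&=-(J_\nu-J)(\hat q,Q),\qquad J(\dot{\hat q},Q)=-\dot J(\hat q,Q),\\
J_\nu(\dot q-\dot{\hat q},Q)&=-(\dot J_\nu-\dot J)(q,Q)-\dot J(q-\hat q,Q)-(J_\nu-J)(\dot{\hat q},Q).
\end{align*}
The polynomials $q-\hat q$, $\dot{\hat q}$ and $\dot q-\dot{\hat q}$ belong to $\Pol_{n-1}$. Using each of them as $Q$ in its own equation, we get from \eqref{forms}
\[
|q-\hat q|_J\le C\varepsilon,\qquad|\dot{\hat q}|_J\le2\|g\|_*,\qquad|\dot q-\dot{\hat q}|_J\le C\varepsilon\|g\|_* .
\]
By Lemma \ref{l6},
\begin{equation}\label{close}
|q/\hat q-1|\le C\varepsilon
\end{equation}
outside the interior of $-\K$. So $q$ has no zeros there, and $\Psi$ maps $\W_n$ into itself. Lemma \ref{l6} also gives
\[
\|\dot q/q-\dot{\hat q}/\hat q\|_*\le C\varepsilon\|g\|_* .
\]

The measure $\alpha$ varies at the rate $-g$. Applying Lemma \ref{l5} to $\hat q$, we conclude that
\[
[\dot q/q]\le\theta_n[g]+C\varepsilon\|g\|_*,\qquad\|\dot q/q\|_*\le C_1[g]+C\varepsilon\|g\|_*,
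\]
where $C$ and $C_1$ do not depend on $\varepsilon$. Choose $\beta>0$ with $\theta_*+\beta C_1<\theta$, and put $\mathcal N(g)=[g]+\beta\|g\|_*$. If $\varepsilon$ is small enough and $n$ is large, then
\[
\mathcal N(\dot q/q)\le\theta\,\mathcal N(\dot w/w).
\]

Thus $\Psi$ reduces the length $\int\mathcal N(\dot w/w)\,d\tau$ of each piecewise $C^1$ path in $\W_n$ by the factor $\theta$. Any two elements of $\W_n$ are joined by a path of length at most $Cn$: move all zeros along segments to the centre of $-\K$. Consequently,
\[
\big\|\log\big(\Psi^k(w)/\Psi^k(\tilde w)\big)\big\|_*\le Cn\theta^k,\qquad w,\tilde w\in\W_n .
\]
Taking $\tilde w=\Psi(w)$ shows that $\Psi^k(w)$ converges in the compact set $\W_n$. The limit $q_\infty$ is a fixed point, by continuity. Taking $\tilde w=q_\infty$ gives the stated estimate for every start. The numerators converge because they depend continuously on $w$. \hfill$\Box$

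\section{Proof of Theorem \ref{t3}}\label{s4}

Put $w=q_{k-1}$. Let $\hat q=w_\lambda$, $y$ and $\mu_1=\alpha/w_y$ be given by Lemma \ref{l2} with $\alpha_1=\alpha_2=\alpha$. We begin by showing that the poles and the nodes are close.

\begin{lem}\label{l8}
For large $n$, we have $\sum_i|\lambda_i-y_i|\le C$.
\end{lem}

{\bf Proof.} For $s\in\Delta^n$, put $\Gamma(s)=\Lambda_n[\alpha/w_s]$. Let $d(s,\tilde s)$ be the infimum of $\int[\dot w_s/w_s]\,d\tau$ over piecewise $C^1$ paths in $\Delta^n$ from $s$ to $\tilde s$. This number is finite. Write $|\cdot|_1$ for the $\ell^1$ norm. Since $\kappa_n<1/2$ for large $n$, Lemma \ref{l4} gives
\[
d(\Gamma(s),\Gamma(\tilde s))\le\tfrac12d(s,\tilde s),\qquad|\Gamma(s)-\Gamma(\tilde s)|_1\le C\,d(s,\tilde s).
\]
By \eqref{sys} and \eqref{M}, $\lambda=\Gamma(y)$ and $y=\Lambda_n[M\alpha/w_\lambda]$. Lemma \ref{l4}, applied to $M^\tau\alpha/w_\lambda$ for $0\le\tau\le1$, shows that $d(\Gamma(\lambda),y)\le C$ and $|\Gamma(\lambda)-y|_1\le C$. Hence
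\[
d(\lambda,y)\le d(\Gamma(y),\Gamma(\lambda))+C\le\tfrac12d(\lambda,y)+C .
\]
So $d(\lambda,y)\le C$, and $|\lambda-y|_1\le|\Gamma(y)-\Gamma(\lambda)|_1+C\le C$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t3}.} Let $k\ge C\log n$. By Theorem \ref{t2}, \eqref{close} and Lemma \ref{l8}, the moduli of $w$, $q_k$, $\hat q$ and $w_y$ are uniformly comparable on the imaginary axis. Put $\gamma=\int\hat q^2(-t)\,d\mu_1$. By \eqref{F} and \eqref{M},
\[
|F_{\hat q}(z)|=\left|\frac{w_y(z)M(z)}{\hat q(z)}\right|\le\frac{C\gamma}{|1+z|},\qquad z\in i\R .
\]
Lemma \ref{l7} now gives
\[
\|f-r_k\|^2\le C\left\|\frac{q_kf-p_k}w\right\|^2\le CJ_\nu(q_k)\le CJ_\nu(\hat q)\le CJ(\hat q)\le C\gamma^2 .
\]

It remains to show that $E_n(f)\ge c\gamma$. Let $r\in H^2$ be rational of degree at most $n$. Let $Q$ be the monic polynomial whose zeros are the reflections of the poles of $r$ in the imaginary axis, counted with multiplicity. Define
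\[
T(z)=\frac{Q(z)\,\overline{Q(\bar z)}}{w(z)\,w_y(z)\,(1+z)}\in H^2,\qquad A=\int|Q|^2d\mu_1 .
\]
Then $\langle T,r\rangle=0$ and $\langle T,f\rangle=\int T\,d\sigma\ge cA$.

Let $\pi(t)=(-1)^n\hat q(-t)$. The polynomials $\pi$ and $\pi/(t-\lambda_i)$ form an orthogonal basis of $\Pol_n$ in $L^2(\mu_1)$. For $z\in i\R$, the inequality in \eqref{markov} therefore yields
\[
|Q(z)|^2\le A\,|\pi(z)|^2\left(\frac1\gamma+\sum_i\frac{c_i}{|z-\lambda_i|^2}\right)\le\frac{CA}\gamma\,|\hat q(z)|^2 .
\]
It follows that $\|T\|\le CA/\gamma$, and
\[
\|f-r\|\ge\frac{|\langle T,f-r\rangle|}{\|T\|}\ge c\gamma .
\]
This completes the proof. \hfill$\Box$

\section{Comments on Theorems \ref{t1} and \ref{t2}}\label{s5}

The number $\theta_*$ cannot be lowered. Take $\nu=d\omega/2\pi$, so that the next denominator is exactly $\hat q$. If $g'\ge c\varphi'$, then $g-c\varphi$ is nondecreasing. By the proof of Lemma \ref{l4}, both quantities in \eqref{cov} are then at least $c\,\kappa_n'\varphi'(x)$, where $\kappa_n'\to1/(2\cosh h)$. Now increase all the $\lambda_i$ at the fixed point. By Lemma \ref{l2}, all the rates that occur in the proof of Lemma \ref{l5} are nondecreasing functions. The two inequalities there thus hold in reverse for the minima of the quotients by $\varphi'$, with $\kappa_n'$ in place of $\kappa_n$. Iterating, we see that the derivative of $\Phi$ at its fixed point has spectral radius at least $\kappa_n'/(1-\kappa_n')$. Since Theorem \ref{t2} holds for each $\theta>\theta_*$, this spectral radius tends to $\theta_*$.

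Several cases are not covered. Theorem \ref{t1} holds for every order, including systems of finite order. It proves convergence from the classical start, but for other starts it only confines the limit points between two fixed points. Theorem \ref{t2} gives convergence from all starts in $-\K$, but it requires large $n$, the condition $\sigma'>0$ a.e., and exact data spread over the whole frequency axis. We do not know whether the iteration converges from every start for every $\sigma$ and $n$. We have also not treated noisy data, or normalizations of $q$ other than the monic one.

\begin{thebibliography}{99}

\bibitem{Apt} A. I. Aptekarev, Strong asymptotics of multiply orthogonal polynomials for Nikishin systems, Sb. Math. 190 (1999).

\bibitem{BSW} L. Baratchart, H. Stahl and F. Wielonsky, Asymptotic uniqueness of best rational approximants of given degree to Markov functions in $L^2$ of the circle, Constr. Approx. 17 (2001).

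\bibitem{BLM} M. Bello-Hern\'andez, G. L\'opez Lagomasino and J. M\'{\i}nguez Ceniceros, Fourier-Pad\'e approximants for Angelesco systems, Constr. Approx. 26 (2007).

\bibitem{BGS} M. Bertola, M. Gekhtman and J. Szmigielski, Cauchy biorthogonal polynomials, J. Approx. Theory 162 (2010).

\bibitem{Bot} A. B\"ottcher, Borodin-Okounkov and Szeg\H{o} for Toeplitz operators on model spaces, Integral Equations Operator Theory 78 (2014).

\bibitem{BD} J. Breuer and M. Duits, Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients, J. Amer. Math. Soc. 30 (2017).

\bibitem{CL} B. de la Calle Ysern and G. L\'opez Lagomasino, Weak convergence of varying measures and Hermite-Pad\'e orthogonal polynomials, Constr. Approx. 15 (1999).

\bibitem{DGB} Z. Drma\v{c}, S. Gugercin and C. Beattie, Quadrature-based vector fitting for discretized $\mathcal H_2$ approximation, SIAM J. Sci. Comput. 37 (2015).

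\bibitem{FLM} U. Fidalgo, G. L\'opez Lagomasino and S. Medina Peralta, Asymptotic of Cauchy biorthogonal polynomials, Mediterr. J. Math. 17 (2020).

\bibitem{FBG} G. Flagg, C. Beattie and S. Gugercin, Convergence of the iterative rational Krylov algorithm, Systems Control Lett. 61 (2012).

\bibitem{GS} B. Gustavsen and A. Semlyen, Rational approximation of frequency domain responses by vector fitting, IEEE Trans. Power Delivery 14 (1999).

\bibitem{HD} W. Hendrickx and T. Dhaene, A discussion of ``Rational approximation of frequency domain responses by vector fitting'', IEEE Trans. Power Systems 21 (2006).

\bibitem{LA} S. Lefteriu and A. C. Antoulas, On the convergence of the vector-fitting algorithm, IEEE Trans. Microwave Theory Tech. 61 (2013).

\bibitem{Levy} E. C. Levy, Complex-curve fitting, IRE Trans. Automat. Control 4 (1959).

\bibitem{RM} P. A. Regalia and M. Mboup, Undermodeled adaptive filtering: an a priori error bound for the Steiglitz-McBride method, IEEE Trans. Circuits Systems II 43 (1996).

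\bibitem{RMA} P. A. Regalia, M. Mboup and M. Ashari, On the existence of stationary points for the Steiglitz-McBride algorithm, IEEE Trans. Automat. Control 42 (1997).

\bibitem{SK} C. K. Sanathanan and J. Koerner, Transfer function synthesis as a ratio of two complex polynomials, IEEE Trans. Automat. Control 8 (1963).

\bibitem{Shi} G. Shi, On the nonconvergence of the vector fitting algorithm, IEEE Trans. Circuits Systems II 63 (2016).

\bibitem{SM} K. Steiglitz and L. E. McBride, A technique for the identification of linear systems, IEEE Trans. Automat. Control 10 (1965).

\bibitem{SS} P. Stoica and T. S\"oderstr\"om, The Steiglitz-McBride identification algorithm revisited: convergence analysis and accuracy aspects, IEEE Trans. Automat. Control 26 (1981).

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
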